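\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OM}{\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\mn}{\boldsymbol{M}}
\newcommand{\form}{\mathfrak{H}}
\newcommand{\Nu}{\mathfrak{N}}
\newcommand{\Inf}{\mathfrak{I}}
\newcommand{\md}{\mathfrak{m}}
\newcommand{\smo}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\DeclareMathOperator{\er}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Peak-interpolation manifolds in smooth convex domains]{Peak-interpolation manifolds in smooth convex domains:\\ the sharp regularity threshold}
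\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OM\subset\C^n$ be a bounded convex domain with $\smo^\infty$ boundary containing no analytic discs. We prove that every compact subset of a $d$-dimensional complex-tangential submanifold of $\bdy$ of class $\smo^{r,\theta}$, $r\geq1$, is a peak-interpolation set for $A(\OM)$ whenever $r+\theta\geq d/2$. No condition on the type is needed. The exponent $d/2$ is optimal, even among convex domains of finite type. In particular, Rudin's theorem on $\smo^1$ manifolds does not extend to such domains. It does extend if no real line has infinite order of contact with $\bdy$, for instance if $\bdy$ is real-analytic. When $\bdy$ contains analytic discs, we show that the only obstructions lie in the complex faces of $\cl$.
\end{abstract}

\maketitle

\section{Statement of the Main Results}

For a bounded domain $\OM\subset\C^n$, write $A(\OM)=\mathcal{O}(\OM)\cap\smo(\cl)$. A compact set $K\subset\bdy$ is a {\bf peak-interpolation set} if each nonzero $f\in\smo(K)$ has an extension in $A(\OM)$ whose modulus is less than $\sup_K|f|$ everywhere on $\cl\setminus K$. It is a {\bf peak set} if this holds for $f\equiv1$. A submanifold $\mn$ of a smooth boundary $\bdy$ is {\bf complex-tangential} if, at each $p\in\mn$, the space $T_p(\mn)$ is contained in the complex tangent space $H_p(\bdy)$.
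\medskip

In strictly pseudoconvex domains, compact subsets of complex-tangential submanifolds are peak-interpolation sets. This was proved by Henkin \& Tumanov \cite{HT} and Nagel \cite{aN}, and Rudin \cite{wR} showed that $\mn$ need only be of class $\smo^1$. For smooth $\mn$, complex-tangency is also necessary, by Nagel \& Rudin \cite{NR}. The closest result to ours in the weakly pseudoconvex case is that of Bharali \cite{B1}, who obtained the same conclusion for bounded convex domains when both $\bdy$ and $\mn$ are real-analytic. Analyticity is used there to stratify $\mn$ by submanifolds on which the second fundamental form of $\bdy$ is positive definite. In \cite{B2}, Bharali treated curves in finite-type domains in $\C^2$, assuming either real-analyticity or that the type is constant along the curve. Weakly pseudoconvex domains are also considered in Mascolo's thesis \cite{rM}.
\medskip

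We remove the hypothesis of analyticity for convex domains, and we determine how smooth $\mn$ has to be. Let $\OM$ be convex with $\smo^\infty$ boundary and defining function $\rho$. For $p\in\bdy$, put
\[
F_p=\cl\cap\big(p+H_p(\bdy)\big),\qquad
\Inf_p=\{v\in\C^n:\rho(p+tv)=O(t^\infty)\text{ as }\R\ni t\to0\}.
\]
We call $F_p$ the {\bf complex face} at $p$. The set $\Inf_p$ consists of the directions of the real lines having infinite order of contact with $\bdy$ at $p$. By convexity, it is a real subspace of $T_p(\bdy)$. Throughout, $r\geq1$ is an integer, $0\leq\theta\leq1$, and $\smo^{r,0}$ means $\smo^r$.

\begin{theorem}\label{T:main}
Let $\OM\subset\C^n$, $n\geq2$, be a bounded convex domain with $\smo^\infty$ boundary. Let $\mn\subset\bdy$ be a complex-tangential submanifold of dimension $d$ and class $\smo^{r,\theta}$, and let $K\subset\mn$ be compact. Assume that one of the following holds:
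\begin{enumerate}
\item[(a)] $d\leq2(r+\theta)$;
\item[(b)] $\dim_\R\big(T_p(\mn)\cap\Inf_p\big)<2(r+\theta)$ for every $p\in K$.
\end{enumerate}
Then $K$ is a peak-interpolation set if and only if $K\cap F_p$ is one for every $p\in K$. If $\bdy$ contains no analytic discs, then $K$ is a peak-interpolation set.
\end{theorem}

\begin{corollary}\label{C:main}
Let $\OM$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item[(i)] All compact subsets of all $\smo^\infty$ complex-tangential submanifolds of $\bdy$ are peak-interpolation sets if and only if $\bdy$ contains no analytic discs.
\item[(ii)] If $\Inf_p=\{0\}$ for all $p\in\bdy$, and in particular if $\bdy$ is real-analytic, then every compact subset of a $\smo^1$ complex-tangential submanifold is a peak-interpolation set.
\end{enumerate}
\end{corollary}

Thus, for the domains considered in \cite{B1}, the manifold need only be $\smo^1$. One might expect this to be true for every smooth convex domain of finite type. It is not, and condition (a) is optimal for all $r$ and $\theta$.

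\begin{theorem}\label{T:sharp}
If $d>2(r+\theta)$, then there exist a bounded convex domain $\OM\subset\C^{d+2}$ with $\smo^\infty$ boundary of finite type, a $d$-dimensional complex-tangential submanifold $\mn\subset\bdy$ of class $\smo^{r,\theta}$, and a compact set $K\subset\mn$ that is not a peak set for $A(\OM)$.
\end{theorem}

So Rudin's hypothesis $\mn\in\smo^1$ suffices in all smooth convex domains without boundary discs exactly when $d\leq2$. We make no claim about non-convex domains, or about boundaries of low regularity.

\section{Notation and introductory remarks}

From now on, $\OM$ is as in Theorem \ref{T:main}, and $s=r+\theta$. We take $\rho$ to be smooth and convex on all of $\C^n$. Such a defining function is obtained by composing a Minkowski functional of $\OM$ with a suitable convex nondecreasing function that is constant near $0$. The letters $c,C$ denote positive constants that may change from line to line. Submanifolds are embedded, but need not be closed.
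\medskip

Identify $\C^n$ with $\R^{2n}$, with inner product $\langle\,,\rangle$ and standard basis $\mathbf e_1,\dots,\mathbf e_{2n}$. Let $\form_x$ be the real Hessian of $\rho$ at $x$, viewed both as a matrix and as a bilinear form. Define
\begin{align*}
\nu_x(w)&=d\rho_x(w)-i\,d\rho_x(iw), & G(x,z)&=\nu_x(x-z),\\
B_x(v,w)&=\form_x(v,w)-i\,\form_x(v,iw), & \Lambda_xw&=\big(B_x(\mathbf e_a,w)\big)_{a=1}^{2n}\in\C^{2n},\\
L_x(v,w)&=\form_x(v,w)+\form_x(iv,iw), & \Nu_x&=\ker L_x=\ker\Lambda_x .
\end{align*}
The expressions $\nu_x(w)$, $B_x(v,w)$ and $\Lambda_xw$ are complex-linear in $w$, and $B_x(v,\cdot)$ is the derivative of $\nu_x$ in the direction $v$. For $x\in\bdy$ we have $H_x(\bdy)=\ker\nu_x$ and $F_x=\{z\in\cl:G(x,z)=0\}$. The space $\Nu_x$ is a complex subspace of $\ker\form_x$. Since $\form_x\geq0$, for $x$ in a bounded set we have
\begin{equation}\label{E:CS}
|B_x(v,w)|^2\leq L_x(v,v)\,L_x(w,w),\qquad |\Lambda_xw|^2\leq C\,L_x(w,w).
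\end{equation}
For complex vectors, $\xi\cdot\xi'=\sum_a\xi_a\xi'_a$ denotes the bilinear product.
\medskip

A complex measure $\mu$ on $\cl$ is {\bf annihilating} if $\int f\,d\mu=0$ for all $f\in A(\OM)$. As in \cite{wR} and \cite{B1}, our starting point is the following theorem; see \cite{eB} and \cite[Chapter 10]{wR2}.

\begin{theorem}[Bishop]\label{T:Bishop}
A compact set $K\subset\bdy$ is a peak-interpolation set if and only if $|\mu|(K)=0$ for every annihilating measure $\mu$.
\end{theorem}

The proof of Theorem \ref{T:main} has three ingredients.
\begin{enumerate}
\item[(1)] Convexity provides a support function $\Phi(x,z)$, quadratic in $z$, which is nondegenerate in every direction outside $\Nu_x$. We construct it in Section \ref{S:convex}.
\smallskip
\item[(2)] A stratification as in \cite{B1} need not exist. In Section \ref{S:strat}, we stratify a \emph{measure} on $K$ instead. A set of positive measure turns out to lie within $\Phi$-distance $O(t^{2s})$ of $O(t^{-l})$ nondegenerate $\smo^1$ slices of $\mn$, where $l$ counts the degenerate directions. The exponent $2s$ is the source of the threshold $d/2$.
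\smallskip
\item[(3)] To each slice we attach a function with nonnegative real part that is of size at least $\delta^{-\alpha}$ within $\Phi$-distance $\delta$ of the slice, where $\alpha$ may be taken close to $1$. This is done in Section \ref{S:quant}.
\end{enumerate}
In Section \ref{S:proof}, we add up these functions, in the way Davie \& {\O}ksendal \cite{DO} add up functions attached to points. Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}, independently of the rest.

\section{Results on Convex Domains}\label{S:convex}

Put $D(x,z)=\rho(z)-\rho(x)-d\rho_x(z-x)$. This function is nonnegative on $\C^n\times\C^n$ and convex in $z$.

\begin{lemma}\label{L:hess}
{\rm(i)} For $x\in\bdy$ and $z\in\cl$,
\[
|\nabla\rho(x)-\nabla\rho(z)|^2+|\form_x(z-x)|^2\leq C\er G(x,z).
\]
{\rm(ii)} If $v,w\in\ker\form_x$, then $(\partial_v\form)_xw=0$.
\end{lemma}
\begin{proof}
A smooth nonnegative function $f$ on a Euclidean space satisfies $|\nabla f|^2\leq Cf$ on compact sets. Apply this to $D$, noting that $\nabla_zD=\nabla\rho(z)-\nabla\rho(x)$ and $\nabla_xD=-\form_x(z-x)$. Since $\er G(x,z)=D(x,z)-\rho(z)\geq D(x,z)$, we get (i).

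If $v\in\ker\form_x$, then $y\mapsto\form_y(v,v)$ has a minimum at $x$, so $\rho'''_x(\cdot,v,v)=0$. Polarizing on $\ker\form_x$ and using the symmetry of $\rho'''_x$ gives (ii).
\end{proof}

Diederich \& Forn{\ae}ss \cite{DF} built support functions for convex domains of finite type by adding holomorphic corrections to $G$. We need only a quadratic correction, and Lemma \ref{L:hess} makes one available without any hypothesis on the type.

\begin{lemma}\label{L:support}
If $\eps>0$ is small, then the function
\[
\Phi(x,z)=G(x,z)-\eps\,\Lambda_x(z-x)\cdot\Lambda_x(z-x)
\]
satisfies, for all $x\in\bdy$ and $z\in\cl$,
\begin{equation}\label{E:support}
\er\Phi(x,z)\geq c\big(|\nabla\rho(x)-\nabla\rho(z)|^2+|\Lambda_x(z-x)|^2\big).
\end{equation}
The zero set of $\Phi(x,\cdot)$ in $\cl$ is the compact convex set $E_x=F_x\cap(x+\Nu_x)$.
\end{lemma}
\begin{proof}
With $w=z-x$, we have $|\Lambda_xw|^2=|\form_xw|^2+|\form_x(iw)|^2$ and, for small $\eps$,
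\[
\er\Phi=\er G-\eps|\form_xw|^2+\eps|\form_x(iw)|^2\geq\tfrac12\er G+\eps|\form_x(iw)|^2
\]
by Lemma \ref{L:hess}(i). The same lemma now gives \eqref{E:support}. Consequently $\Phi=0$ if and only if $\Lambda_xw=0$ and $G=0$.
\end{proof}

We fix such an $\eps$. Complex-tangency will be used only through the next identity.

\begin{lemma}\label{L:path}
If $\zt:[0,1]\to\bdy$ is a $\smo^1$ path with $\dot\zt(\tau)\in H_{\zt(\tau)}(\bdy)$ for all $\tau$, then
\[
G\big(\zt(0),\zt(1)\big)=\iint_{0\leq\tau\leq\tau'\leq1}B_{\zt(\tau)}\big(\dot\zt(\tau),\dot\zt(\tau')\big)\,d\tau\,d\tau'.
\]
\end{lemma}
\begin{proof}
Since $\nu_{\zt(\tau')}(\dot\zt(\tau'))=0$, the left side is $\int_0^1(\nu_{\zt(\tau')}-\nu_{\zt(0)})(\dot\zt(\tau'))\,d\tau'$. Write the difference as an integral in $\tau$.
\end{proof}

The last two lemmas of this section deal with the complex faces. The first is close to Sibony's description of the peak points of convex domains \cite{nS}.

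\begin{lemma}\label{L:face}
If $F_p$ contains no analytic disc, then it is a peak-interpolation set.
\end{lemma}
\begin{proof}
The convex set $F_p$ has interior points in its real affine hull, so this hull is totally real. The real coordinates on the hull are therefore restrictions of complex affine functions, and the holomorphic polynomials are dense in $\smo(F_p)$. If $\mu$ is annihilating and $f$ is a polynomial, then
\[
\int_{F_p}f\,d\mu=\lim_{j\to\infty}\int f\,(1+G(p,\cdot))^{-j}\,d\mu=0.
\]
Hence $|\mu|(F_p)=0$, and Theorem \ref{T:Bishop} applies.
\end{proof}

For $U\subset\bdy$, write $U^*=\bigcup_{x\in U}F_x$. The following criterion rests on the extreme-point argument of de Branges and Glicksberg \cite{dB,iG}.

\begin{lemma}\label{L:criterion}
Let $K\subset\bdy$ be compact, and let $K\cap F_p$ be a peak-interpolation set for each $p\in K$. Suppose that for every nonzero finite positive measure $\sigma$ on $K$, there is a point $p\in K$ with the following property. For each compact neighbourhood $U$ of $p$ in $\bdy$, there exist a Borel set $Z\subset K$ with $\sigma(Z)>0$ and a sequence $f_j\in A(\OM)$ such that
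\[
\er f_j\geq0\ \text{ on }\cl,\qquad \er f_j\to\infty\ \text{ on }Z,\qquad f_j\to0\ \text{ on }\cl\setminus U^*,
\]
the limits being pointwise. Then $K$ is a peak-interpolation set.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of annihilating measures of norm at most $1$. Suppose that an extreme point $\mu$ of $\mathcal B$ has $|\mu|(K)>0$. Apply the hypothesis to the restriction $\sigma$ of $|\mu|$ to $K$, and fix $U$.

Let $\mathcal H$ be the weak$^*$ closure of $A(\OM)$ in $L^\infty(|\mu|)$. It is an algebra annihilated by $\mu$. The functions $1/(1+f_j)$ take values in the disc $\{|\lambda-\frac12|\leq\frac12\}$. Hence they have a weak$^*$ cluster point $g\in\mathcal H$ with values in this disc, such that $g=0$ a.e.\ on $Z$ and $g=1$ a.e.\ off $U^*$. The powers of $g$ converge boundedly to the indicator function of $E=\{g=1\}$. So the restrictions of $\mu$ to $E$ and to its complement are both annihilating. Their norms add up to $\|\mu\|$, so by extremality one of them is zero. As $|\mu|(Z)>0$, it is the first. Thus $\mu$ is carried by $U^*$.

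As $U$ shrinks to $p$, the compact sets $U^*$ decrease to $F_p$. Hence $|\mu|(K)=|\mu|(K\cap F_p)=0$, a contradiction.

The set $\mathcal B$ is weak$^*$ compact, convex and metrizable. By Choquet's theorem, each $\mu\in\mathcal B$ is the barycentre of a probability measure on the extreme points. Given a compact set $K'\subset K$, test this representation on continuous functions decreasing to the indicator of $K'$. Dominated convergence gives $\mu(K')=0$. So $|\mu|(K)=0$, and Theorem \ref{T:Bishop} applies.
\end{proof}

\section{A Stratification Theorem for Measures}\label{S:strat}

In this section, $\sigma$ is a nonzero finite positive Borel measure. To {\bf shrink} $\sigma$ means to replace it by its restriction to a set of positive measure. Statements that hold almost everywhere survive shrinking, and by shrinking we can always work in a single coordinate chart.

The strata will be submanifolds of least dimension having positive measure. Part (ii) of the first lemma is an infinite-order version of \cite[Lemma 3.1]{B1}.

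\begin{lemma}\label{L:smooth}
Let $\sigma$ be a measure on $\bdy$. After shrinking, $\sigma$ is carried by a $\smo^\infty$ submanifold $\Sigma\subset\bdy$ such that:
\begin{enumerate}
\item[(i)] every smooth function on an open subset of $\Sigma$ vanishes to infinite order at $\sigma$-almost all of its zeros;
\item[(ii)] $T_y(\Sigma)\cap\ker\form_y\subset\Inf_y$ for $\sigma$-almost every $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Sigma$ of least dimension with $\sigma(\Sigma)>0$, and restrict $\sigma$ to it. At a zero of finite order of a smooth function, some derivative vanishes and has nonzero gradient. Such zeros therefore lie in countably many smooth hypersurfaces of $\Sigma$, each of which has measure zero. This proves (i).

For (ii), consider the set $Y$ of points $y$ at which $\form_y|_{T_y(\Sigma)}$, as a map into $\R^{2n}$, has a given rank $q$. Near any point of $Y$, some $q$ of the one-forms $\form(\mathbf e_a,\cdot)$ are independent on $\Sigma$. Their common kernel has a smooth frame $X_1,\dots,X_m$, and it equals $T_y(\Sigma)\cap\ker\form_y$ at the points of $Y$. By (i), all the $\form X_j$ vanish to infinite order at almost every $y\in Y$ in this neighbourhood.

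Fix such a $y$ and a vector $v=\sum a_jX_j(y)$. Let $\zt$ be the integral curve of $\sum a_jX_j$ with $\zt(0)=y$, and put $h(t)=\zt(t)-y$. Then $\nabla\rho(\zt(t))-\nabla\rho(y)=O(t^\infty)$. By convexity, for $0\leq\tau\leq1$,
\[
0\leq D\big(y,y+\tau h(t)\big)\leq D\big(y,\zt(t)\big)\leq\big\langle\nabla\rho(\zt(t))-\nabla\rho(y),h(t)\big\rangle=O(t^\infty).
\]
So for each $j\geq2$, the Taylor polynomial of degree $j$ of $\tau\mapsto D(y,y+\tau h(t))$ is $O(t^{j+1})$ uniformly on $[0,1]$. The same is then true of its coefficient of $\tau^j$, that is, $\rho^{(j)}_y(h(t),\dots,h(t))=O(t^{j+1})$. Dividing by $t^j$ gives $\rho^{(j)}_y(v,\dots,v)=0$. Also $\rho(y)=d\rho_y(v)=0$, so $v\in\Inf_y$.
\end{proof}

Next comes a form of A.\,P. Morse's lemma \cite{aM}, familiar from the proof of Sard's theorem. A version along fibres appears in \cite{cM}, and the use of density points in the borderline H\"older case goes back to Bates \cite{sB}.

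\begin{lemma}\label{L:Morse}
Let $X\subset\C^n$ be a $\smo^{r,\theta}$ submanifold, $\pi:X\to\R^k$ a $\smo^{r,\theta}$ submersion, and $\sigma$ a measure on $X$. After shrinking, $\sigma$ is carried by a $\smo^1$ submanifold $W\subset X$ on which $\pi$ is a submersion, and which has the following property. If $0\leq j\leq r$ and $g$ is of class $\smo^{j,\theta}$ on an open subset of $X$, then for $\sigma$-almost every zero $y$ of $g$,
\begin{equation}\label{E:Morse}
g(x)=O(|x-y|^{j+\theta})\quad\text{as }x\to y\text{ in }W_y:=W\cap\pi^{-1}(\pi(y)).
\end{equation}
Here $O$ may be replaced by $o$ if $\theta=0$. It may also be replaced by $o$ if $k=0$ and $\sigma$ has been shrunk further so as to be absolutely continuous on $W$.
\end{lemma}
\begin{proof}
Put $W_{r+1}=X$. For $j=r,\dots,1$ in turn, consider the $\smo^{j,\theta}$ submanifolds of $W_{j+1}$ that have positive measure and on which $\pi$ is a submersion. Let $W_j$ be one of least dimension, and restrict $\sigma$ to it. Set $W=W_1$. We prove \eqref{E:Morse} by induction on $j$, for $g$ of class $\smo^{j,\theta}$ on an open subset of $W_{j+1}$.

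For $j=0$, the estimate is just H\"older continuity, and for $\theta=0$ continuity gives $o(1)$. If $k=0$ and $\sigma$ is absolutely continuous, then almost every zero $y$ is a Lebesgue density point of $\{g=0\}$ in $W$. Hence $\dist(x,\{g=0\})=o(|x-y|)$, which gives the improved estimate when $\theta>0$.

Let $j\geq1$. Choose local $\smo^{j,\theta}$ coordinates $(\pi,w)$ on $W_j$. The set where $g=0$ and $\partial g/\partial w\neq0$ is a $\smo^{j,\theta}$ hypersurface of $W_j$ on which $\pi$ is a submersion. By minimality it has measure zero. So $\partial g/\partial w$, which is of class $\smo^{j-1,\theta}$ on $W_j$, vanishes at almost every zero $y$ of $g$. By induction, it is $O(|x-y|^{j-1+\theta})$ on $W_y$, or $o$ of this in the two special cases. Now integrate along a path in $W_y$ from $y$ to $x$ of length $O(|x-y|)$.
\end{proof}

We can now state item (2) precisely.

\begin{theorem}\label{T:strat}
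Let $\mn$ and $K$ satisfy (a) or (b) of Theorem \ref{T:main}, and let $\sigma$ be a measure on $K$. Then there exist:
\begin{itemize}
\item integers $k,l\geq0$ and a number $\alpha\in(0,1]$, with $\alpha<1$ if $k\geq1$;
\item a $\smo^1$ embedding $(u,v)\mapsto\gamma(u,v)$ of a neighbourhood of $0\in\R^k\times\R^l$ into $\mn$;
\item a compact set $Z\subset K$ in the image of $\gamma$, such that $p=\gamma(0)$ is in the support of $\sigma|_Z$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(i)] The map $\Lambda_p\circ\partial_u\gamma(0)$ is injective on $\R^k$.
\item[(ii)] For each $\eta>0$, there are $\delta>0$ and points $v_1,\dots,v_N$, with $N\delta^\alpha<\eta$, such that every $y=\gamma(u,v)\in Z$ satisfies
\[
|v-v_j|<\eta\quad\text{and}\quad|\Phi(\gamma(u,v_j),y)|\leq\delta\qquad\text{for some }j.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
First choose $\Sigma$ by Lemma \ref{L:smooth}.
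\smallskip

\noindent{\bf Step 1.} \emph{A smooth map that detects $\Nu$.}
After shrinking, $L_y$ has the same rank $q$ for almost all $y$, and $\sigma$ is carried by a small ball $\mathcal U\subset\C^n$ on which the $q$ largest eigenvalues of $L_x$ are uniformly separated from the others and from $0$. Let $\Pi(x)$ be the orthogonal projection onto the sum of the corresponding eigenspaces. Put
\[
\lambda(x)=\tr\big((I-\Pi(x))L_x\big),\qquad\Theta(x)=\big(\Pi(x),\,\Pi(x)x\big).
\]
These are smooth on $\mathcal U$, with bounded derivatives. We have $\lambda\geq0$, and $\lambda=0$ almost everywhere. Directly from the definitions,
\begin{equation}\label{E:Theta}
|\partial_w\Pi(x)|+|\Pi(x)w|\leq C|d\Theta_xw|,\qquad L_x(w,w)\leq C|\Pi(x)w|^2+\lambda(x)|w|^2.
\end{equation}
We claim that
\begin{equation}\label{E:kernel}
\ker d\Theta_x=\Nu_x\quad\text{whenever }\lambda(x)=0.
\end{equation}
At such a point $\ker\Pi(x)=\Nu_x$, so \eqref{E:Theta} gives one inclusion. Conversely, let $w\in\Nu_x$, and let a prime denote $\partial_w$ at $x$. Since $\Nu_x$ is a complex subspace of $\ker\form_x$, Lemma \ref{L:hess}(ii) gives $L'(I-\Pi)=0$. Also $L(I-\Pi)=0$ at $x$. Differentiating the identity $\Pi L(I-\Pi)=0$ therefore yields $\Pi L\Pi'=0$, and so $\Pi\Pi'=0$. Transposing gives $\Pi'\Pi=0$. Hence $\Pi'=(\Pi^2)'=0$ and $d\Theta_xw=0$.
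\smallskip

\noindent{\bf Step 2.} \emph{The choice of $\gamma$.}
Shrink $\sigma$ so that $\Theta|_{\mn}$ has the same rank $k$ almost everywhere. Shrink it again so that it is carried by an open set $X\subset\mn\cap\mathcal U$ having $\smo^{r,\theta}$ coordinates $(\pi,w)$, where $\pi$ consists of $k$ components of $\Theta$. Then $\partial\Theta/\partial w$ is of class $\smo^{r-1,\theta}$ and vanishes almost everywhere.

Let $W$ be given by Lemma \ref{L:Morse}, and let $l\leq d-k$ be the dimension of the fibres $W_y$. After shrinking, $\sigma$ is carried by the image of a $\smo^1$ parametrization $\gamma(u,v)$ of part of $W$, defined on a product of balls, with bounded derivatives and with $\pi(\gamma(u,v))=u$.

Apply \eqref{E:Morse} to $\partial\Theta/\partial w$, and to the restrictions to $X$ of smooth local defining functions of $\Sigma$. For almost every $y$, as $x\to y$ in $W_y$, we obtain
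\begin{equation}\label{E:fibre}
\big\|d\Theta_x|_{T_x(W_y)}\big\|=O(|x-y|^{s-1}),\qquad\dist(x,\Sigma)=O(|x-y|^s).
\end{equation}
Both estimates hold with $o$ in the special cases of Lemma \ref{L:Morse}.

The nonnegative function $\lambda$ and its gradient vanish almost everywhere. By Lemma \ref{L:smooth}(i), their restrictions to $\Sigma$ vanish to infinite order at almost every $y$. Expanding $\lambda$ about the point of $\Sigma$ nearest to $x$, we get
\begin{equation}\label{E:lambda}
\lambda(x)=O(|x-y|^{2s})\quad\text{as }x\to y\text{ in }W_y.
\end{equation}

By \eqref{E:fibre}, $\dist(x,\Sigma)=o(|x-y|)$ in all cases, so $T_y(W_y)\subset T_y(\Sigma)$. By \eqref{E:kernel}, $T_y(W_y)\subset\Nu_y$. Lemma \ref{L:smooth}(ii) then gives $T_y(W_y)\subset T_y(\mn)\cap\Inf_y$ almost everywhere. Hence (b) implies $l<2s$, while (a) implies $l\leq2s-k$. In either case,
\begin{equation}\label{E:cases}
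l<2s,\qquad\text{or else}\qquad k=0\text{ and }l=2s.
\end{equation}

\noindent{\bf Step 3.} \emph{The size of $\Phi$ along the fibres.}
Let $y=\gamma(u,v)$ be a point at which \eqref{E:fibre} and \eqref{E:lambda} hold. Let $x=\gamma(u,v')$, $t=|v-v'|$, and $\zt(\tau)=\gamma(u,v'+\tau(v-v'))$. Then $|\dot\zt|\leq Ct$, and
\[
\omega:=\sup_{0\leq\tau\leq1}\Big(|d\Theta_{\zt(\tau)}\dot\zt(\tau)|+t\,\lambda(\zt(\tau))^{1/2}\Big)=O(t^s).
\]
By \eqref{E:Theta}, $|\Pi(\zt(\tau'))\dot\zt(\tau')|\leq C\omega$ and $|\Pi(\zt(\tau))-\Pi(\zt(\tau'))|\leq C\omega$ for all $\tau,\tau'$. Thus $|\Pi(\zt(\tau))\dot\zt(\tau')|\leq C\omega$, and \eqref{E:Theta} gives
\[
L_{\zt(\tau)}\big(\dot\zt(\tau'),\dot\zt(\tau')\big)\leq C\omega^2\qquad(0\leq\tau,\tau'\leq1).
\]
From \eqref{E:CS} and Lemma \ref{L:path}, we get $|G(x,y)|\leq C\omega^2$ and $|\Lambda_x(y-x)|\leq C\omega$. Therefore, for almost every $y=\gamma(u,v)$,
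\begin{equation}\label{E:double}
\Phi(\gamma(u,v'),y)=O(|v-v'|^{2s})\quad\text{as }v'\to v.
\end{equation}
Again $O$ becomes $o$ in the special cases of Lemma \ref{L:Morse}.
\smallskip

\noindent{\bf Step 4.} \emph{Counting the slices.}
If $k=0$, shrink $\sigma$ so that it is either absolutely continuous or singular on $W$. By Egorov's theorem and inner regularity, there is a compact set $Z\subset K\cap\{\lambda=0\}$ of positive measure, in the image of $\gamma$, on which \eqref{E:double} holds uniformly. We take it to hold uniformly with $o$ when that is available. In the singular case, we choose $Z$ of Lebesgue measure zero in $W$.

Let $Z'\subset\R^l$ be the projection of $\gamma^{-1}(Z)$, and let $v_1,\dots,v_{N(t)}$ be a maximal $t$-separated subset of $Z'$. Then $N(t)=O(t^{-l})$. For small $t$, each $y=\gamma(u,v)\in Z$ satisfies $|v-v_j|\leq t$ and $|\Phi(\gamma(u,v_j),y)|\leq\delta(t)$ for some $j$, where $0<\delta(t)=O(t^{2s})$.

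If $l<2s$, choose $\alpha\in(l/2s,1)$. Then $N(t)\delta(t)^\alpha\to0$. Otherwise, by \eqref{E:cases}, $k=0$ and $l=2s$, and we take $\alpha=1$. In the absolutely continuous case, we may take $\delta(t)=o(t^{2s})$. In the singular case, the volume of the $t$-neighbourhood of the compact null set $Z'$ tends to $0$, so $N(t)=o(t^{-l})$. Either way $N(t)\delta(t)\to0$. This proves (ii).

Finally, pick $p$ in the support of $\sigma|_Z$, and translate the coordinates so that $p=\gamma(0)$. If $\Lambda_p\partial_u\gamma(0)\xi=0$, then $d\Theta_p\,\partial_u\gamma(0)\xi=0$ by \eqref{E:kernel}. In particular $\xi=d\pi_p\,\partial_u\gamma(0)\xi=0$. This proves (i).
\end{proof}

\section{Quantitative Results}\label{S:quant}

In this section, $\gamma$, $p$, $k$ and $\alpha$ are as in Theorem \ref{T:strat}, and $T=\partial_u\gamma(0)$. We work in the region $|u|\leq R$, $|v|\leq R$, for small $R$. Given $v$ and $z\in\cl$, we abbreviate
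\[
\varphi(u)=\Phi(\gamma(u,v),z).
\]
Although $\gamma$ is only $\smo^1$, the function $\varphi$ has a second-order expansion where its real part is small. A similar use of complex-tangency underlies \cite{wR}. Here we must also allow $z$ to be far from $p$, since $E_p$ need not be a single point.

\begin{lemma}\label{L:expand}
Let $k\geq1$. There are complex quadratic forms $Q_z$ on $\R^k$, whose coefficients are holomorphic polynomials in $z$, and numbers $\eta(R)>0$ with $\eta(R)\to0$ as $R\to0$, such that the following hold.
\begin{enumerate}
\item[(i)] Given $|u_0|\leq R$, $|v|\leq R$ and $z\in\cl$, there is a $b\in\C^k$ with $|b|^2\leq C\er\varphi(u_0)$ such that, for $|u|\leq R$ and $t=u-u_0$,
\[
|\varphi(u)-\varphi(u_0)-b\cdot t-Q_z(t)|\leq\eta(R)\big(|t|^2+\er\varphi(u_0)\big).
\]
\item[(ii)] The form $\er Q_z$ is positive definite for each $z\in E_p$.
\end{enumerate}
\end{lemma}
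\begin{proof}
In this proof, $o(\cdot)$ refers to $R\to0$, uniformly in all the variables. Put
\[
x=\gamma(u,v),\quad x_0=\gamma(u_0,v),\quad h=x-x_0,\quad w=z-x_0,\quad\xi=\Lambda_{x_0}w.
\]
Then $h=Tt+o(|t|)$, and $|\xi|^2\leq C\er\varphi(u_0)$ by \eqref{E:support}. We have
\[
G(x,z)=G(x_0,z)+G(x,x_0)-(\nu_x-\nu_{x_0})(w).
\]
Lemma \ref{L:path}, applied to the image of the segment from $u$ to $u_0$, gives
\[
G(x,x_0)=\tfrac12B_p(Tt,Tt)+o(|t|^2).
\]
Since $|B_{x_0}(\cdot,w)|\leq|\xi|$, Taylor's formula gives
\begin{gather*}
(\nu_x-\nu_{x_0})(w)=B_{x_0}(Tt,w)+\tfrac12(\partial_{Tt}B)_p(Tt,z-p)+o(|t||\xi|+|t|^2),\\
\Lambda_x(z-x)=\xi+Y_zt+o(|t|),\qquad\text{where }Y_zt=(\partial_{Tt}\Lambda)_p(z-p)-\Lambda_pTt.
\end{gather*}
Combining these, we obtain (i) with
\begin{align*}
b\cdot t&=-B_{x_0}(Tt,w)-2\eps\,\xi\cdot Y_zt,\\
Q_z(t)&=\tfrac12B_p(Tt,Tt)-\tfrac12(\partial_{Tt}B)_p(Tt,z-p)-\eps\,Y_zt\cdot Y_zt.
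\end{align*}

Now let $z\in E_p$, and take $u_0=0$, $v=0$. Then $\varphi(0)=0$, $\xi=0$, $b=0$, and $\nabla\rho(z)=\nabla\rho(p)$ by \eqref{E:support}. Apply \eqref{E:support} at $x=\gamma(\tau t,0)$, divide by $\tau^2$, and let $\tau\to0$. This yields
\[
\er Q_z(t)\geq c\big(|\form_pTt|^2+|Y_zt|^2\big).
\]
Suppose that the right side vanishes. Then $Tt$, $z-p$ and $i(z-p)$ all lie in $\ker\form_p$. By Lemma \ref{L:hess}(ii), $(\partial_{Tt}\Lambda)_p(z-p)=0$. So $\Lambda_pTt=-Y_zt=0$, and $t=0$ by Theorem \ref{T:strat}(i).
\end{proof}

The functions in the next theorem are modelled on the integrals used by Nagel \cite{aN} in strictly pseudoconvex domains.

\begin{theorem}\label{T:quant}
For every sufficiently small $R>0$, there are constants $c,\delta_0>0$ and functions $P_{v,\delta}\in A(\OM)$, defined for $|v|\leq R$ and $0<\delta<\delta_0$, such that:
\begin{enumerate}
\item[(i)] $\er P_{v,\delta}\geq0$ on $\cl$;
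\item[(ii)] $\er P_{v,\delta}(z)\geq c\,\delta^{-\alpha}$ if $z\in\cl$ and $|\Phi(\gamma(u,v),z)|\leq\delta$ for some $|u|\leq R/8$;
\item[(iii)] $\sup_{v,\delta}|P_{v,\delta}(z)|<\infty$ for each $z\in\cl\setminus U_R^*$, where $U_R=\gamma(\{|u|\leq R,\,|v|\leq R\})$.
\end{enumerate}
\end{theorem}
\begin{proof}
All powers are principal. If $k=0$, the functions $P_{v,\delta}(z)=(\delta+\Phi(\gamma(v),z))^{-\alpha}$ have the required properties. So let $k\geq1$, in which case $\alpha<1$, and put $\beta=\alpha+k/2$.

On the open set where $\er Q_z$ is positive definite, the function
\[
g(z)=\int_{\R^k}e^{-Q_z(t)}\,dt=\pi^{k/2}(\det Q_z)^{-1/2}
\]
is holomorphic and has no zeros. This open set contains the compact convex set $E_p$. By the Oka--Weil theorem, $1/g$ is a uniform limit of polynomials on $E_p$. We can therefore fix a polynomial $a$ and an open neighbourhood $V$ of $E_p$ in $\cl$ such that
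\begin{equation}\label{E:V}
\er Q_z(t)\geq c|t|^2,\quad|a(z)g(z)|\geq\tfrac12,\quad|\arg(a(z)g(z))|\leq\tfrac\pi4(1-\alpha)\qquad(z\in V).
\end{equation}
Let $\chi=\psi^2$, where $\psi:\R^k\to[0,1]$ is Lipschitz, equals $1$ for $|u|\leq R/4$, and vanishes for $|u|\geq R/2$. Define
\[
I(z)=\int_{|u|\leq R}\frac{\chi(u)\,du}{\big(\delta+\Phi(\gamma(u,v),z)\big)^\beta}.
\]
Then $I\in A(\OM)$, because $\er\Phi\geq0$. We will take $P_{v,\delta}=aI+C_R$ for a large constant $C_R$.

Write $\eta=\eta(R)$. Until $R$ is fixed, the constants $c$, $C$, and those implied by $O(\cdot)$ are independent of $R,v,\delta,z$. The constants $C_R$ and those in $O_R(\cdot)$ may depend on $R$.

If $z\notin V$, then $|\Phi(p,z)|\geq c$ by compactness. So $|\varphi|\geq c$ when $R$ is small, and $|I(z)|\leq C$.

Let $z\in V$. Let $u_0$ minimize $|\delta+\varphi(u)|$ over $|u|\leq R$, and let $\Delta$ be the minimum value. Put $t=u-u_0$ and
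\[
\md(t)=\delta+\varphi(u_0)+b\cdot t+Q_z(t).
\]
By Lemma \ref{L:expand} and \eqref{E:V}, we have $|b|^2\leq C\Delta$ and
\begin{align}
\er\md(t)&\geq c|t|^2-C\Delta&&(t\in\R^k),\label{E:model1}\\
|\delta+\varphi(u)-\md(t)|&\leq\eta(\Delta+|t|^2)&&(|u|\leq R).\label{E:model2}
\end{align}
Together with $|\delta+\varphi(u)|\geq\Delta$, these show that for small $R$,
\begin{equation}\label{E:lower}
|\delta+\varphi(u)|\geq c(\Delta+|t|^2)\qquad(|u|\leq R).
\end{equation}
Note also that $\int_{\R^k}(\Delta+|t|^2)^{-\beta}dt=C\Delta^{-\alpha}$.
\medskip

\noindent{\bf Claim.} \emph{If $R$ is small, then $\er\big(a(z)I(z)\big)\geq c\,\chi(u_0)\Delta^{-\alpha}-C_R$.}
\smallskip

Since $\psi$ is Lipschitz, $|\chi(u)-\chi(u_0)|\leq\eta\chi(u_0)+C_R|t|^2$. Since $\alpha<1$, the function $|t|^{2-2\beta}$ is locally integrable on $\R^k$. So \eqref{E:lower} gives
\begin{equation}\label{E:freeze}
I(z)=\chi(u_0)\int_{|u|\leq R}(\delta+\varphi(u))^{-\beta}du+O\big(\eta\chi(u_0)\Delta^{-\alpha}\big)+O_R(1).
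\end{equation}
We may thus assume that $\chi(u_0)\neq0$, so that $|u_0|\leq R/2$.

By \eqref{E:model1}, there is a constant $C_1$ such that $\er\md(t)\geq c(\Delta+|t|^2)$ whenever $|t|^2\geq C_1\Delta$. If $C_1\Delta\geq R^2/4$, then $I(z)$ and $\Delta^{-\alpha}$ are $O_R(1)$, and the Claim is trivial. Otherwise, $|t|^2\leq C_1\Delta$ implies $|u|\leq R$, and then $\er\md(t)\geq-\eta(1+C_1)\Delta$ by \eqref{E:model2}. Hence, for small $R$, the polynomial
\[
\widetilde\md=\md+\eta(2+C_1)\Delta
\]
satisfies $\er\widetilde\md\geq\eta\Delta$ on all of $\R^k$.

For $|u|\leq R$, the numbers $\widetilde\md(t)$ and $\delta+\varphi(u)$ lie in the right half-plane and differ by $O(\eta(\Delta+|t|^2))$. By \eqref{E:lower}, their $(-\beta)$th powers differ by $O(\eta(\Delta+|t|^2)^{-\beta})$. For $|u|>R$, we have $|t|>R/2$ and $|\widetilde\md(t)|\geq c|t|^2$. Therefore
\begin{equation}\label{E:compare}
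\int_{|u|\leq R}(\delta+\varphi(u))^{-\beta}du=\int_{\R^k}\widetilde\md(t)^{-\beta}dt+O(\eta\Delta^{-\alpha})+O_R(1).
\end{equation}

The last integral can be computed. For $\tau>0$,
\[
\int_{\R^k}e^{-\tau\widetilde\md(t)}dt=\tau^{-k/2}g(z)e^{-\tau A},\qquad A=\widetilde\md(0)-\tfrac14\,b\cdot Q_z^{-1}b,
\]
and $|A|\leq C\Delta$. The left side decays exponentially as $\tau\to\infty$, because $\er\widetilde\md\geq\eta\Delta$. So $\er A>0$. Multiply by $\tau^{\beta-1}$ and integrate in $\tau$. Fubini's theorem applies since $(\er\widetilde\md)^{-\beta}$ is integrable, and it gives
\[
\int_{\R^k}\widetilde\md(t)^{-\beta}dt=\frac{\Gamma(\alpha)}{\Gamma(\beta)}\,g(z)A^{-\alpha}.
\]
By \eqref{E:V}, the number $a(z)g(z)A^{-\alpha}$ has modulus at least $c\Delta^{-\alpha}$, and its argument is at most $\frac\pi4(1+\alpha)<\frac\pi2$ in absolute value. Its real part is thus at least $c\Delta^{-\alpha}$. For small $R$, this absorbs the terms $O(\eta\Delta^{-\alpha})$ in \eqref{E:freeze} and \eqref{E:compare}. The Claim follows.
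\medskip

Now fix a small $R$, and put $P_{v,\delta}=aI+C_R$. For large $C_R$, we have $\er P_{v,\delta}\geq0$ off $V$, and $\er P_{v,\delta}\geq c\chi(u_0)\Delta^{-\alpha}$ on $V$. This gives (i).

Suppose that $|\varphi(u_1)|\leq\delta$ with $|u_1|\leq R/8$. If $\delta$ is small, then $z\in V$. Moreover $\Delta\leq2\delta$, and $c|u_1-u_0|^2\leq2\delta$ by \eqref{E:lower}. So $\chi(u_0)=1$ for small $\delta$, and (ii) follows.

Finally, if $z\notin U_R^*$, then $\Phi(\cdot,z)$ has no zeros on the compact set $U_R$, by Lemma \ref{L:support}. Since $|\delta+\Phi|\geq|\Phi|$, we obtain (iii).
\end{proof}

\section{The proof of Theorem \ref{T:main}}\label{S:proof}

By Theorem \ref{T:Bishop}, compact subsets of peak-interpolation sets are peak-interpolation sets. This gives one implication. For the other, we verify the hypothesis of Lemma \ref{L:criterion}.

Let $\sigma$ be a nonzero finite positive measure on $K$, and take $\gamma,Z,p,\alpha$ from Theorem \ref{T:strat}. Given a compact neighbourhood $U$ of $p$, choose $R$ so small that Theorem \ref{T:quant} applies and $U_R\subset U$. The set
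\[
Z_R=Z\cap\gamma(\{|u|\leq R/8,\ |v|\leq R/2\})
\]
has positive measure, since $p$ is in the support of $\sigma|_Z$. For $0<\eta<\min(R/2,\delta_0^\alpha)$, take $\delta$ and $v_1,\dots,v_N$ from Theorem \ref{T:strat}(ii), and define
\[
f_\eta=\frac{\delta^\alpha}{(N\delta^\alpha)^{1/2}}\sum_{j:\,|v_j|\leq R}P_{v_j,\delta}\ \in A(\OM).
\]
Every term has nonnegative real part. At each point of $Z_R$, Theorem \ref{T:quant}(ii) applies to at least one term. Hence
\[
\er f_\eta\geq c(N\delta^\alpha)^{-1/2}\geq c\,\eta^{-1/2}\quad\text{on }Z_R.
\]
For $z\in\cl\setminus U^*$, Theorem \ref{T:quant}(iii) gives $|f_\eta(z)|\leq C_z(N\delta^\alpha)^{1/2}\leq C_z\eta^{1/2}$. Letting $\eta\to0$, we obtain the sequence required in Lemma \ref{L:criterion}. So $K$ is a peak-interpolation set.

If $\bdy$ contains no analytic discs, then every $F_p$ is a peak-interpolation set by Lemma \ref{L:face}, and hence so is every $K\cap F_p$. This completes the proof.\qed

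\begin{proof}[Proof of Corollary \ref{C:main}]
In (i), sufficiency is case (a) of the theorem. Conversely, an analytic disc in $\bdy$ contains an embedded disc, which is a smooth complex-tangential submanifold. Functions in $A(\OM)$ are uniform limits of their dilates, and so are holomorphic along this disc. Therefore none of its points is a peak set.

In (ii), condition (b) holds with $r=1$, $\theta=0$. The boundary contains no line segments, so $F_p=\{p\}$ for all $p$, and Lemma \ref{L:face} applies. If $\bdy$ is real-analytic, then a line with infinite order of contact would lie entirely in $\bdy$. This is impossible, since $\OM$ is bounded.
\end{proof}

\section{The proof of Theorem \ref{T:sharp}}\label{S:sharp}

Let $d>2s$ and $q=2^d$. Fix $\kappa$ with $2^{-d/(2s)}<\kappa<\frac12$, and fix an even integer $m\geq d$. Then
\begin{equation}\label{E:param}
q^{-1/2}\kappa^{-s}<1,\qquad q\kappa>1,\qquad\kappa q^{1/m}<1.
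\end{equation}

\noindent{\bf Step 1.} \emph{A complex-tangential map onto a transverse circle.}
We construct a $\smo^{r,\theta}$ complex-tangential map from $\R^d$ to the unit sphere of $\C^2$ that sends a Cantor set onto the circle $\{(e^{i\tau},0)\}$. The method is that of Whitney \cite{hW} and Kaufman \cite{rK}. For constructions of this kind in the Heisenberg group, see \cite{WY}.

Let $\mathcal Q=[0,1]^d$. Since $\kappa<\frac12$, there are homotheties $S_0,\dots,S_{q-1}$ of ratio $\kappa$ that map $\mathcal Q$ onto disjoint cubes in its interior. For a word $J=(l_1,\dots,l_j)$, put $S_J=S_{l_1}\circ\dots\circ S_{l_j}$. Each infinite word $(l_1,l_2,\dots)$ determines a point $\lim_jS_{l_1\dots l_j}(0)$, and these points form a Cantor set $\mathcal K$.

Choose a real $\phi\in\smo_c^\infty((0,1)^d)$ that equals $l$ near $S_l(\mathcal Q)$ for each $l$. Put
\[
w_0=q^{-1/2}(e^{-2\pi i\phi}-1),\qquad\vartheta_0=q^{-1}(2\pi\phi-\sin2\pi\phi).
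\]
A direct computation gives $d\vartheta_0=-\im(\overline w_0\,dw_0)$. Define
\[
w=\sum_{j\geq0}q^{-j/2}\sum_{|J|=j}w_0\circ S_J^{-1},\qquad\vartheta=\sum_{j\geq0}q^{-j}\sum_{|J|=j}\vartheta_0\circ S_J^{-1}.
\]
The terms of each inner sum have disjoint supports, so the inner sums have $\smo^{r,\theta}$ norm $O(\kappa^{-js})$. By \eqref{E:param}, both series converge in $\smo^{r,\theta}(\R^d)$.

Since $w_0$ vanishes near each $S_l(\mathcal Q)$, the functions $w_0\circ S_J^{-1}$ have pairwise disjoint supports as $J$ ranges over all words. Hence $d\vartheta=-\im(\overline w\,dw)$. It follows that the $\smo^{r,\theta}$ map
\[
g=(g_1,g_2)=(1+|w|^2)^{-1/2}\,(e^{i\vartheta},w)
\]
satisfies $|g|=1$ and $\overline g_1\,dg_1+\overline g_2\,dg_2=0$. At the point of $\mathcal K$ with address $(l_1,l_2,\dots)$, we have
\begin{equation}\label{E:address}
w=0,\qquad\vartheta=2\pi\sum_{j\geq1}l_jq^{-j}.
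\end{equation}

\noindent{\bf Step 2.} \emph{The domain and the manifold.}
Let $\psi\geq0$ be a smooth convex function on $\R$ whose zero set is $[-2,2]$. On $\C^2\times\C^d$, put
\[
\rho(z,\zt)=|z|^2+\sum_{j=1}^d\big((\im\zt_j)^m+\psi(\er\zt_j)\big)-1,\qquad\OM=\{\rho<0\}.
\]
Then $\OM$ is bounded and convex, with smooth boundary. On a complex line tangent to $\bdy$, subtract from each summand of $\rho$ its first-order Taylor polynomial at the point of tangency. This writes $\rho$ as a sum of nonnegative functions, at least one of which is a nonzero polynomial of degree at most $m$. So the line has order of contact at most $m$. For convex domains, finite order of contact with complex lines is equivalent to finite type \cite{McN}. Thus $\OM$ is of finite type. Set
\[
\mn=\{(g(x),x):x\in(-2,2)^d\},\qquad K=\{(g(x),x):x\in\mathcal K\}.
\]
Then $\mn$ is a $d$-dimensional $\smo^{r,\theta}$ submanifold of $\bdy$. At its points, $\partial\rho=\overline z_1dz_1+\overline z_2dz_2$, so $\mn$ is complex-tangential.
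\smallskip

\noindent{\bf Step 3.} \emph{$K$ is not a peak set.}
Expand $\tau\in[0,2\pi)$ as $2\pi\sum l_jq^{-j}$, using the terminating expansion when there are two. Put $x_j(\tau)=S_{l_1\dots l_j}(0)$ and $x(\tau)=\lim x_j(\tau)$. By \eqref{E:address}, $(e^{i\tau},0,x(\tau))\in K$.

Each $x_j$ is a step function on the circle, constant on $q^j$ equal arcs, and $|x_{j+1}-x_j|\leq\sqrt d\,\kappa^j$. Let $V_j$ be the sum of the lengths of the jumps of $x_j$. Then $V_{j+1}\leq V_j+2\sqrt d\,q^{j+1}\kappa^j$, so $V_j\leq C(q\kappa)^j$ by \eqref{E:param}.

Let $\varrho_j=1-q^{-j}$. For $f\in A(\OM)$ with $|f|\leq1$, and for $j\geq1$, define
\[
\mathcal A_j(f)=\frac1{2\pi}\int_0^{2\pi}f\big(\varrho_je^{i\tau},0,x_j(\tau)\big)\,d\tau.
\]
If $|\lambda|\leq\varrho_{j+1}$, $x\in\mathcal Q$ and $|\zt-x|\leq cq^{-j/m}$, then $(\lambda,0,\zt)\in\OM$. By Cauchy's estimates, $f(\lambda,0,\cdot)$ has Lipschitz constant at most $Cq^{j/m}$ on $\mathcal Q$.

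We pass from $\mathcal A_{j+1}(f)$ to $\mathcal A_j(f)$ in two moves. First, replace $x_{j+1}$ by $x_j$. This changes the integral by at most $Cq^{j/m}\kappa^j$. Second, replace $\varrho_{j+1}$ by $\varrho_j$. To estimate this change, apply Cauchy's theorem to $f(\lambda,0,x_j)\,d\lambda/\lambda$ in each of the $q^j$ sectors of the annulus $\varrho_j\leq|\lambda|\leq\varrho_{j+1}$ on which $x_j$ is constant. The radial sides have length at most $q^{-j}$, and each is traversed twice in opposite directions. They therefore contribute at most $Cq^{-j}q^{j/m}V_j$ in total. Hence
\[
|\mathcal A_{j+1}(f)-\mathcal A_j(f)|\leq C(\kappa q^{1/m})^j.
\]
Summing this geometric series, we obtain
\begin{equation}\label{E:Henkin}
\left|\frac1{2\pi}\int_0^{2\pi}f\big(e^{i\tau},0,x(\tau)\big)\,d\tau-\mathcal A_j(f)\right|\leq C(\kappa q^{1/m})^j,
\end{equation}
with $C$ independent of $f$ and $j$.

Suppose that $f\in A(\OM)$ equals $1$ on $K$ and has modulus less than $1$ elsewhere. Apply \eqref{E:Henkin} to $f^N$. The integral term equals $1$. For fixed $j$, we have $\mathcal A_j(f^N)\to0$ as $N\to\infty$, since $\mathcal A_j$ is an average over a compact subset of $\OM$. Thus $1\leq C(\kappa q^{1/m})^j$ for every $j$, which contradicts \eqref{E:param}. So $K$ is not a peak set.\qed

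\end{document}
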